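\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\wres}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tnabla}{\widetilde\nabla}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}

\title{Spectral Torsion from the Trace Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of D\k{a}browski, Sitarz and Zalecki
that the spectral torsion functional of a closed spin manifold recovers the
torsion of the connection, with the corrected value of the constant. It uses
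the trace property of the Wodzicki residue and the symmetry of a quadratic
polynomial. No normal coordinates or subleading symbols are needed, and even
and odd dimensions are treated together.
\end{abstract}

\maketitle

\section{Introduction}

A metric connection on a Riemannian manifold is determined by its torsion.
When the connection is lifted to spinors, a totally antisymmetric torsion
enters the Dirac operator as a term of order zero. It leaves the principal
symbol, and hence the metric, unchanged, so it has to be sought in finer
spectral data, such as the spectral action \cite{HPS10}.

The question matters in noncommutative geometry \cite{Co94}, where one is
given a Dirac operator and no connection. D\k{a}browski, Sitarz and Zalecki
\cite{DSZ24} answered it with a trilinear functional of one-forms, defined
by the Wodzicki residue. Their main theorem says that on a closed spin
manifold the density of this functional is a constant multiple of the
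torsion. The functional has since been computed for other operators
\cite{WW24} and compared with algebraic torsion \cite{DLM25}.

The functional is the residue of an operator of order $1-n$ on an
$n$-dimensional manifold, and the proofs known to us all compute a
subleading symbol. The original one expands the square of the Dirac operator
in normal coordinates, applies a formula for the symbols of its powers,
integrates over the sphere, and takes a square root in odd dimensions.
Bochniak, D\k{a}browski, Sitarz and Zalecki \cite{BDSZ26} deduce the
theorem, with a corrected constant, from a general residue formula which
they had obtained from three terms of the symbol expansion \cite{BDSZ25}.
The closest work to ours is that of Wang \cite{Wa26}. In even dimensions he
shows that a covariant derivative with respect to the Bochner connection of
a Laplace-type operator contributes no residue, and he detects torsion as
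the difference between that connection and the given one. His proof of the
vanishing evaluates the formula of \cite{BDSZ25,BDSZ26} in normal
coordinates and a radial frame.

We show here that the symbol computation can be dispensed with. For $n\geq3$
the vanishing follows from the trace property: a certain sequence of
residues is a quadratic polynomial, the trace property makes two of its
values equal, and the resulting symmetry is the identity we need. The only
residues left to evaluate are those of operators of order $-n$ with
principal symbol constant on the unit sphere. On surfaces, where there is no
antisymmetric torsion, a known conjugation argument \cite{IL11} completes
the proof.

\section{Dirac operator with torsion}

Let $(M,g)$ be a closed spin manifold of dimension $n\geq2$, with spinor
bundle $S$ of rank $N=2^{\lfloor n/2\rfloor}$. We identify vector fields
with one-forms and write $\hat u$ for Clifford multiplication by $u$. For a
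local orthonormal frame $e_a$, the endomorphisms $\gamma^a=\hat e_a$ are
Hermitian and satisfy $\{\gamma^a,\gamma^b\}=2\delta^{ab}$, where braces
denote the anticommutator. Repeated indices are summed. The Levi-Civita
connection and its lift to $S$ are both denoted by $\nabla$, so that
$[\nabla_X,\hat u]=\widehat{\nabla_Xu}$, and $\nabla_a=\nabla_{e_a}$.

As in \cite{DSZ24}, the Dirac operator with real, totally antisymmetric
torsion $T$ is the selfadjoint operator
\begin{equation}\label{DT}
D_T=D+B,\qquad D=i\gamma^a\nabla_a,\qquad
B=-\frac{i}{8}\,T_{jkl}\gamma^j\gamma^k\gamma^l ,
\end{equation}
and the Wodzicki residue of a classical pseudodifferential operator $A$ is
\[
\wres(A)=\int_M\int_{|\xi|=1}\tr\sigma_{-n}(A)(x,\xi)\;d\xi\;vol_g ,
\]
where $\tr$ is the trace in the fibre of $S$.

\begin{defn}[\cite{DSZ24}]
The \emph{torsion functional} assigns to one-forms $u,v,w$ the number
\[
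\cT(u,v,w)=\wres\bigl(\hat u\hat v\hat w\,D_T|D_T|^{-n}\bigr).
\]
\end{defn}

Let $V(S^{n-1})$ be the volume of the unit sphere. The theorem to be proved
is the following.

\begin{thm}\label{main}
For every $n\geq2$, every $T$ as above and all one-forms $u,v,w$,
\begin{equation}\label{formula}
\cT(u,v,w)=-\frac{3i}{2}\,N\,V(S^{n-1})\int_M u_av_bw_c\,T_{abc}\;vol_g .
\end{equation}
\end{thm}

Since $u$ can be multiplied by any smooth function, we obtain at once:

\begin{coro}
The functional $\cT$ determines $T$. In particular, it vanishes identically
if and only if $T=0$.
\end{coro}

\begin{rem}
In the arXiv version of \cite[Theorem 2.2]{DSZ24} the factor
$-\frac{3i}{2}N$ is printed as $-2^mi$, with $m=\lceil n/2\rceil$. That
value is incorrect, as the example in Section \ref{torus} confirms
independently of our proof. The constant in \eqref{formula} agrees with the
one found later in \cite{BDSZ26}. The statement is otherwise unchanged.
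\end{rem}

\subsection{Residue and commutators}

Let $P$ be the sum of $|D_T|$ and the projection onto $\ker D_T$. The
projection is smoothing and affects no residue, so we read $|D_T|^{-n}$ as
$P^{-n}$ and may replace $P^2$ by $D_T^2$ under $\wres$. We use two
classical facts.
\begin{itemize}
\item[(a)] For $j\in\mathbb Z$, the operator $P^j$ is classical
pseudodifferential of order $j$, with scalar principal symbol $|\xi|^j$
\cite{Se67}.
\item[(b)] The residue is a trace: $\wres(AA')=\wres(A'A)$
\cite{Gu85,Wo87}.
\end{itemize}
By its definition, $\wres$ vanishes on operators of order less than $-n$.
By (a), for every smooth endomorphism $F$ of $S$,
\begin{equation}\label{leading}
\wres(FP^{-n})=V(S^{n-1})\int_M\tr F\;vol_g .
\end{equation}

The first lemma is the step that replaces the symbol computation.

\begin{lem}\label{parabola}
Let $n\geq3$, $f\in C^\infty(M)$ and $L=[D_T^2,f]$. For every smooth
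endomorphism $F$ of $S$,
\[
\wres\bigl((FL+LF)P^{-n}\bigr)=0 .
\]
\end{lem}

\begin{proof}
Consider the sequence
\[
q(j)=\wres\bigl(F\,P^{j}f\,P^{2-n-j}\bigr),\qquad j\in\mathbb Z .
\]
Passing from $q(j)$ to $q(j+1)-q(j)$ replaces $f$ by $\varepsilon(f)$, where
$\varepsilon(A)=PAP^{-1}-A$. The map $\varepsilon$ lowers the order by one,
because the principal symbol of $P$ is scalar. So the third difference of
$q$ is the residue of an operator of order at most $-n-1$, and it vanishes.
Hence $q$ is a polynomial of degree at most two.

By (b) and $fF=Ff$,
\[
q(2-n)=\wres(FP^{2-n}f)=\wres(FfP^{2-n})=q(0).
\]
As $2-n\neq0$, this forces $q(j)=q(0)+c\,j(j+n-2)$ for some constant $c$,
and therefore $q(2)=q(-n)$. Finally, using (b) once more,
\[
\wres(FLP^{-n})=q(2)-q(0)=q(-n)-q(2-n)
=-\wres(FP^{-n}L)=-\wres(LFP^{-n}).\qedhere
\]
\end{proof}

To apply the lemma we compute $L$. Put $X=\grad f$, so that
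$[D_T,f]=i\hat X$ and $L=i\{D_T,\hat X\}$. Since the Hessian of $f$ is
symmetric,
\[
i\{D,\hat X\}=-\{\gamma^a,\hat X\}\nabla_a-\gamma^a\,\widehat{\nabla_aX}
=-2\nabla_X-\dv X .
\]
Adding $i\{B,\hat X\}$ gives
\begin{equation}\label{L}
L=-2\tnabla_X-\dv X,
\end{equation}
where $\tnabla$ is the connection on $S$ defined by
$\tnabla_Y=\nabla_Y-\frac i2\{B,\hat Y\}$.

\begin{lem}\label{vanish}
Let $n\geq3$ and $X=\grad f$ with $f\in C^\infty(M)$. Then
$\wres(F\tnabla_XP^{-n})=0$ for every smooth endomorphism $F$ of $S$.
\end{lem}

\begin{proof}
By \eqref{L},
\[
FL+LF=-4F\tnabla_X-2G,\qquad G=[\tnabla_X,F]+(\dv X)F .
\]
Here $G$ is an endomorphism, and
\[
\tr G=X(\tr F)+(\dv X)\tr F=\dv\bigl((\tr F)X\bigr).
\]
So $\wres(GP^{-n})=0$ by \eqref{leading} and the divergence theorem, and
the claim follows from Lemma \ref{parabola}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let first $n\geq3$. For distinct $j,k,l$, the monomial
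$\gamma^j\gamma^k\gamma^l$ commutes with its three factors and anticommutes
with every other $\gamma^a$. Hence $\gamma^a\{B,\gamma^a\}=6B$, so
$i\gamma^a\tnabla_a=D+3B$, that is,
\begin{equation}\label{split}
D_T=i\gamma^a\tnabla_a-2B .
\end{equation}
Let $E$ be a smooth endomorphism of $S$. Locally, each $e_a$ is a
combination of gradients with smooth coefficients. By a partition of unity,
$E\gamma^a\tnabla_a$ is thus a finite sum of operators $F\tnabla_{\grad f}$,
and by Lemma \ref{vanish} it contributes no residue. Now \eqref{split} and
\eqref{leading} give
\begin{equation}\label{general}
\wres(ED_TP^{-n})=-2\,\wres(EBP^{-n})
=-2\,V(S^{n-1})\int_M\tr(EB)\;vol_g .
\end{equation}

Take $E=\hat u\hat v\hat w$. A product of a positive even number of distinct
gamma matrices anticommutes with each of its factors, so it is traceless.
Therefore a term $T_{jkl}\gamma^j\gamma^k\gamma^l$ contributes to
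$\tr(\gamma^a\gamma^b\gamma^cB)$ only if $a,b,c$ are distinct and $(j,k,l)$
is one of their six permutations. These six contributions are equal, and
$(\gamma^a\gamma^b\gamma^c)^2=-1$. Thus
\[
\tr(\gamma^a\gamma^b\gamma^cB)
=-\frac i8\cdot(-6N)\,T_{abc}=\frac{3i}{4}\,N\,T_{abc},
\]
and \eqref{general} becomes \eqref{formula}.

For $n=2$ we have $T=0$, and we must show that $\cT=0$. This is the absence
of tadpoles \cite{IL11}, whose proof we recall. We may take $u,v,w$ real,
and then $\hat u\hat v\hat w=\hat z$ for a real one-form $z$. Choose
$\gamma^1,\gamma^2$ real and symmetric. Then $\mathrm{Spin}(2)$ acts by real
matrices, so complex conjugation of spinors is globally defined. It commutes
with $\hat z$ and anticommutes with $D$. For large real $s$, the operator
trace $\Tr(\hat z\,DP^{-2-s})$ is therefore purely imaginary. It is also
real, since $\hat z$ and $DP^{-2-s}$ are selfadjoint. So it is zero, and the
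standard formula
$\wres(A)=(2\pi)^n\operatorname{Res}_{s=0}\Tr(AP^{-s})$ \cite{Wo87} gives
$\cT(u,v,w)=0$.
\end{proof}

\begin{rem}
Explicitly, $\tnabla_a=\nabla_a-\frac38T_{akl}\gamma^k\gamma^l$ is the lift
of the connection with torsion $3T$, so the factor $-2$ in \eqref{split} is
$1-3$. This tripling is familiar from Bismut's Lichnerowicz formula
\cite{Bi89}, and \eqref{L} is the usual way to read off the Bochner
connection of a Laplace-type operator \cite[Section 2.1]{BGV92}. For even
$n$, Lemma \ref{vanish} is contained in \cite[Section 2]{Wa26} and
\eqref{general} in \cite[Section 2]{BDSZ26}. None of these results is used
above. Our contribution is Lemma \ref{parabola} and the derivation of the
theorem from it.
\end{rem}

\section{Examples}

\subsection{Flat three-torus}\label{torus}
Here the constant can be checked directly on the spectrum. Take
$T_{abc}=t\,\epsilon_{abc}$ with $t$ constant, and the Pauli matrices, for
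which $\gamma^1\gamma^2\gamma^3=i$. Then $B$ is the number $b=3t/4$, and
$D_T$ is the Fourier multiplier $b-\hat\xi$, with eigenvalues $b\pm|\xi|$.
For large $|\xi|$ the symbol of $D_T|D_T|^{-3}$ has trace
\[
(|\xi|+b)^{-2}-(|\xi|-b)^{-2}=-4b\,|\xi|^{-3}+O(|\xi|^{-5}).
\]
Hence $\cT(e_1,e_2,e_3)=-3it\,V(S^2)\,vol(M)$, which is \eqref{formula} with
$N=2$. The factor $-2^mi$ would give $-4it$ in place of $-3it$.

\subsection{Clifford modules}
For $n\geq3$ the proof uses only that $S$ is a Hermitian Clifford module
with a compatible connection. So \eqref{formula} holds for any such module
of rank $N$, including the doubled spinor bundle in odd dimensions. For
$B=0$, formula \eqref{general} gives $\wres(ED|D|^{-n})=0$ for every
endomorphism $E$. In these dimensions this recovers the vanishing of the
torsion functional for the Hodge--de Rham and Einstein--Yang--Mills spectral
triples discussed in \cite{DSZ24}.

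\section{Final remarks}

The polynomial in Lemma \ref{parabola} is a truncation of the expansion of
$P^jfP^{-j}$ in iterated commutators, which is basic to the calculus of
Connes and Moscovici \cite{CM95}. Accordingly, the lemma does not need a
manifold. With $\delta=[P,\,\cdot\,]$ one has
$\varepsilon^3(f)=\delta^3(f)P^{-3}$. So for an integer $n\geq3$ the same
proof applies to any regular spectral triple whose pseudodifferential
algebra carries a trace vanishing in orders below $-n$, provided that $f$
belongs to the algebra of the triple and $F$ is an operator of order zero
commuting with $f$. The geometry enters only afterwards, through
\eqref{leading}, \eqref{L} and \eqref{split}.

\end{document}
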